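\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcounter{paraga}[section]
\newcommand{\paraga}{\medskip\addtocounter{paraga}{1}\noindent{\bf\arabic{paraga}.\ }}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\Id}{\mathrm{Id}}

\title{\textbf{Normal forms for finitely differentiable Hamiltonians without periodic approximations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Bounemoura's resonant normal form theorem for $C^k$ perturbations of a linear integrable Hamiltonian with an arbitrary frequency vector. The perturbation is smoothed, and the homological equation is solved by one weighted integral along the unperturbed flow, as in Bohr's inequality. This replaces the approximation of the frequency by a basis of periodic vectors, and the double induction that goes with it. The conjugacy obtained in this way is of class $C^\infty$, which improves by one the exponent in the associated stability estimate.
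\end{abstract}

\section{Introduction and main results}\label{s1}

\paraga Fix $n\geq 2$ and write $\T^n=\R^n/\Z^n$. Vectors are measured in the supremum norm. We set $B_R=\{I\in\R^n : |I|\leq R\}$, $\D_R=\T^n\times B_R$ and $\D_\infty=\T^n\times\R^n$. These spaces carry the angle-action coordinates $(\theta,I)$ and the Poisson bracket $\{u,v\}=\partial_\theta u\cdot\partial_I v-\partial_I u\cdot\partial_\theta v$. The norm $|u|_j$ is the largest of the suprema of the partial derivatives of order at most $j$ of the components of $u$, taken over the domain of $u$.

We are concerned with perturbations of $l_\omega(I)=\omega\cdot I$, where $\omega\in\R^n\setminus\{0\}$ is arbitrary. Let $F$ be the smallest subspace of $\R^n$ that contains $\omega$ and is spanned by integer vectors, and let $\Pi$ be the orthogonal projection onto $F$. Since $F$ is minimal, a vector $m\in\Z^n$ satisfies $m\cdot\omega=0$ exactly when $\Pi m=0$. Let $Q_\omega\geq1$ be the least norm of a non-zero vector of $\Z^n\cap F$. For $Q\geq Q_\omega$ and $x\geq \Delta(Q_\omega)$, the small divisors are measured by
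\begin{gather*}
\Psi(Q)=\max\{|m\cdot\omega|^{-1} : m\in\Z^n\cap F,\ 0<|m|\leq Q\},\\
\Delta(Q)=Q\Psi(Q),\qquad \Delta^*(x)=\sup\{Q\geq Q_\omega : \Delta(Q)\leq x\}.
\end{gather*}
The average of a continuous function $u$ along the flow of $l_\omega$ is
\[ [u](\theta,I)=\lim_{s\to+\infty}\frac1s\int_0^s u(\theta+t\omega,I)\,dt. \]
By the Kronecker--Weyl theorem, this is the mean of $u(\theta+\alpha,I)$ as $\alpha$ runs over the closure of $\R\omega$ in $\T^n$. Hence averaging preserves the class $C^j$, with $|[u]|_j\leq|u|_j$, and $\{[u],l_\omega\}=0$ for $u$ of class $C^1$. It keeps the Fourier modes $e^{2\pi i m\cdot\theta}$ with $m\cdot\omega=0$ and deletes the others.

\paraga Bounemoura \cite{Bou13} proved that a $C^k$ perturbation of $l_\omega$ of size $\varepsilon$ can be normalized in steps, each of which divides the non-resonant remainder by $\Delta^*(c\varepsilon^{-1})$ and costs only one derivative, whatever $n$ and $\omega$ are. The difficulty lies in this small cost. If the homological equation is solved in Fourier series and the terms are estimated one by one, the loss depends on the dimension.

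The proof in \cite{Bou13} avoids Fourier series by means of periodic averaging, in the line of \cite{Loc92,BN12}. It rests on a theorem of Bounemoura and Fischler \cite{BF13}, obtained from the geometry of numbers, which approximates $\omega$ by $d=\dim F$ periodic vectors that give a basis of $\Z^n\cap F$ when multiplied by their periods. Each step is then split into $d$ periodic averagings, arranged in an inner induction so that they lose one derivative in total. See \cite{Bou16} for a comparison of this method with trigonometric approximation.

Other approaches to non-analytic normal forms have appeared since. Bambusi and Langella \cite{BL20} use smooth cut-offs of the divisors in the $C^\infty$ class. Barbieri, Marco and Massetti \cite{BMM22}, and Barbieri and Farr\'e \cite{BaF24}, combine analytic smoothing with an analytic normal form lemma. They need the regularity to exceed a threshold depending on $n$, and their stability times contain logarithms. These works do not give the theorem of \cite{Bou13}.

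We show that the classical scheme (smooth, solve the homological equation, apply one Lie transform) does give it in full. After smoothing at scale $Q^{-1}$, the restriction of the non-resonant part to an unperturbed orbit has no frequency in an interval of length about $\Psi(Q)^{-1}$ around zero. A function of one variable with such a gap has a primitive given by convolution with an integrable kernel. The homological equation is therefore solved at the cost of a factor $\Psi(Q)$ in every $C^j$ norm, and no sum over small divisors has to be estimated.

The ingredients are old. The smoothing is that of Jackson and Moser \cite{Mos66}. The bound on the primitive is Bohr's inequality \cite{Boh35}, of which we prove the non-sharp form that we need. The kernel we use for it is the filter function of quasi-adiabatic continuation in quantum spin systems \cite{Has10,BMNS12}, where it also serves to invert the Liouvillian in perturbative expansions \cite{Teu20}. That all divisors of order at most $Q$ together cost no more than the worst one was shown by R\"ussmann \cite{Rus75}, by an $L^2$ argument. What we add is the observation that these tools suffice for the theorem below, in the resonant and non-resonant cases at once.

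\paraga We first consider
\begin{equation}\label{C1}\tag{C1}
H=l_\omega+f,\qquad f\in C^k(\D_R),\qquad |f|_k\leq\varepsilon,\qquad k\geq2,\quad\varepsilon>0.
\end{equation}

\begin{theorem}\label{thmlin}
There are constants $c_1,c_2>0$, depending only on $n$, $R$, $k$ and $F$, with the following property. Let $H$ be as in~\eqref{C1}, suppose that $\Delta^*(\varepsilon^{-1})\geq c_1$, and put $\lambda=\Delta^*(\varepsilon^{-1})^{-1}$. For every integer $0\leq\kappa\leq k$ there are a $C^\infty$ symplectic diffeomorphism $\Phi_\kappa$ of $\D_\infty$, with $|\Phi_\kappa-\Id|_0\leq R/4$, and functions $g_\kappa,f_\kappa\in C^k(\D_{R/2})$, with $g_0=g_1=0$, such that on $\D_{R/2}$
\[ H\circ\Phi_\kappa=l_\omega+[f]+g_\kappa+f_\kappa,\qquad \{g_\kappa,l_\omega\}=0, \]
and
\[ |\Phi_\kappa-\Id|_{k-\kappa}\leq c_2\lambda,\qquad |g_\kappa|_{k-\kappa+1}\leq c_2\varepsilon\lambda,\qquad |f_\kappa|_{k-\kappa}\leq c_2\varepsilon\lambda^{\kappa}. \]
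\end{theorem}

Restricting $\Phi_\kappa$ to $\D_{R/2}$ gives Theorem~1.1 of \cite{Bou13}, with the constant $c$ of that statement equal to $1$. There, $\Phi_\kappa$ is only of class $C^{k-\kappa}$, the range is $\kappa\leq k-1$, and the constants are allowed to depend on $\omega$ itself.

If $\Psi(Q)\leq\gamma^{-1}Q^\tau$ for all $Q\geq Q_\omega$, then $\Delta^*(x)\geq(\gamma x)^{1/(1+\tau)}$ as soon as the right-hand side is at least $Q_\omega$. We will take $c_1\geq 2Q_\omega$, so the Diophantine case reads as follows.

\begin{corollary}
Suppose that $\Psi(Q)\leq\gamma^{-1}Q^\tau$ for all $Q\geq Q_\omega$, and that $\varepsilon\leq\gamma c_1^{-(1+\tau)}$. Then the conclusions of Theorem~\ref{thmlin} hold with $\lambda=(\varepsilon/\gamma)^{1/(1+\tau)}$.
\end{corollary}

\paraga As in \cite{Bou13}, a rescaling transfers the result to a neighbourhood of an invariant torus of a non-linear integrable system. Consider
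\begin{equation}\label{C2}\tag{C2}
H=h(I)+f(\theta,I)\in C^k(\D_R),\qquad \nabla h(0)=\omega,\qquad |h|_k\leq1,\qquad |f|_k\leq\varepsilon,\qquad k\geq2.
\end{equation}
For $l=(l_1,l_2)\in\N^n\times\N^n$ we write $\partial^l=\partial_\theta^{l_1}\partial_I^{l_2}$, and $|l|$, $|l_2|$ denote orders of differentiation.

\begin{theorem}\label{thmnonlin}
There are constants $c,c_3,c_4>0$, depending only on $n$, $R$, $k$ and $F$, with the following property. Let $H$ be as in~\eqref{C2}, suppose that $\sqrt\varepsilon\leq r\leq R$ and $\Delta^*(cr^{-1})\geq c_3$, and put $\lambda=\Delta^*(cr^{-1})^{-1}$. For every integer $0\leq\kappa\leq k$ there is a $C^\infty$ symplectic embedding $\Phi_\kappa:\D_{r/2}\to\D_r$ such that
\[ H\circ\Phi_\kappa=h+[f]+g_\kappa+f_\kappa,\qquad\{g_\kappa,l_\omega\}=0. \]
On $\D_{r/2}$ we have $|\partial^lg_\kappa|\leq c_4r^{2-|l_2|}\lambda$ for $|l|\leq k-\kappa+1$, and for $|l|\leq k-\kappa$,
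\[ |\partial^l(\Phi_\kappa-\Id)_\theta|\leq c_4r^{-|l_2|}\lambda,\qquad |\partial^l(\Phi_\kappa-\Id)_I|\leq c_4r^{1-|l_2|}\lambda,\qquad |\partial^lf_\kappa|\leq c_4r^{2-|l_2|}\lambda^\kappa. \]
\end{theorem}

This contains Theorem~1.3 of \cite{Bou13}, and the Diophantine case follows as above.

\paraga In \S\ref{s2} we draw a consequence of the smoothness of the conjugacy. The two theorems are proved in \S\ref{s3}, which does not depend on \S\ref{s2}. The appendix recalls a standard estimate on flows. We write $a\lesssim b$ when $a\leq Cb$ for a constant $C$ depending only on $n$, $R$, $k$ and $F$.

\section{Application to stability estimates}\label{s2}

The stability estimate of \cite[Theorem~2.1]{Bou13} uses the normal form with $\kappa=k-2$, because for $\kappa=k-1$ the transformed Hamiltonian is there only $C^1$. The examples of \cite[Theorem~2.3]{Bou13} drift at the speed that corresponds to $\kappa=k-1$, and it is remarked there that this exponent can be reached when $H$ is $C^{k+1}$. Since our $H\circ\Phi_\kappa$ is always $C^k$, the same argument now reaches it without the extra derivative.

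\begin{theorem}
Under the assumptions of Theorem~\ref{thmlin}, a solution $(\theta,I)$ of the Hamiltonian system of $H$ that stays in $\D_{R/4}$ between the times $0$ and $t$ satisfies
\[ |\Pi(I(t)-I(0))|\lesssim\lambda+|t|\,\varepsilon\lambda^{k-1}. \]
\end{theorem}

\begin{proof}
The curve $(\varphi,J)=\Phi_{k-1}^{-1}(\theta,I)$ stays in $\D_{R/2}$, solves the system of $H\circ\Phi_{k-1}$, and satisfies $|J-I|\lesssim\lambda$. The function $[f]+g_{k-1}$ commutes with $l_\omega$, so it contains only Fourier modes with $\Pi m=0$, and $\Pi\partial_\theta([f]+g_{k-1})=0$. Hence $|\Pi\dot J|\lesssim|f_{k-1}|_1\lesssim\varepsilon\lambda^{k-1}$.
\end{proof}

\section{Proof of the main results}\label{s3}

We work on $\D_\infty$ and localize at the end.

\paraga We begin with an approximate solution of the homological equation.

\begin{lemma}\label{hom}
Let $Q\geq Q_\omega$, $1\leq j\leq k$, and let $u\in C^j(\D_\infty)$ have finite norm $|u|_j$. There is a function $\chi\in C^\infty(\D_\infty)$ such that, with $v=\omega\cdot\partial_\theta\chi$,
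\[ |\chi|_j\lesssim\Psi(Q)|u|_j,\qquad |v|_j\lesssim|u|_j,\qquad |u-[u]-v|_{j-1}\lesssim Q^{-1}|u|_j. \]
\end{lemma}

\begin{proof}
The matrix $\Pi$ is rational. Fix a positive integer $p$ such that $p\Pi$ has integer entries, and put $N=Q/(np)$ and $T=p\Psi(Q)$. Then
\begin{equation}\label{gap}
m\in\Z^n,\quad |m|\leq N,\quad m\cdot\omega\neq0\qquad\Longrightarrow\qquad |T\,m\cdot\omega|\geq1.
\end{equation}
Indeed, $m'=p\Pi m$ belongs to $\Z^n\cap F$ and satisfies $|m'|\leq Q$ and $m'\cdot\omega=p\,m\cdot\omega\neq0$.

Fix also a real Schwartz function $\rho$ on $\R$ whose Fourier transform $\hat\rho(\xi)=\int\rho(t)e^{2\pi i\xi t}dt$ equals $1$ at $\xi=0$ and vanishes for $|\xi|\geq1$. The inverse transform of an even bump function will do. We use $\rho$ twice.

First we smooth $u$. For $x=(\theta,I)$, set
\[ w(x)=\int_{\R^{2n}}\rho(y_1)\cdots\rho(y_{2n})\,u(x+y/N)\,dy,\qquad v=w-[w]. \]
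Being the convolution of $u$ with a Schwartz function, $w$ is $C^\infty$ with all derivatives bounded, and $|v|_j\leq2|w|_j\lesssim|u|_j$. Since $\int\rho=1$, the mean value inequality gives $|u-w|_{j-1}\lesssim N^{-1}|u|_j$, and so
\[ |u-[u]-v|_{j-1}\leq2|u-w|_{j-1}\lesssim Q^{-1}|u|_j. \]
The $m$-th Fourier coefficient of $w(\cdot,I)$ contains the factor $\hat\rho(m_1/N)\cdots\hat\rho(m_n/N)$, which vanishes unless $|m|<N$. By~\eqref{gap}, $v$ is therefore a finite sum of terms $v_m(I)e^{2\pi im\cdot\theta}$ with $\hat\rho(T\,m\cdot\omega)=0$. It follows that
\begin{equation}\label{zero}
\int_\R\rho(t)\,v(\theta+tT\omega,I)\,dt=0.
\end{equation}

Next we integrate $v$ along the flow. The function $\sigma(t)=\int_{-\infty}^t\rho-\mathbf 1_{\{t>0\}}$ decays rapidly at $\pm\infty$, has derivative $\rho$ away from $0$, and jumps by $-1$ at $0$. Define
\[ \chi(\theta,I)=T\int_\R\sigma(t)\,v(\theta+tT\omega,I)\,dt. \]
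Then $\chi$ is $C^\infty$ and $|\chi|_j\leq T\|\sigma\|_{L^1}|v|_j\lesssim\Psi(Q)|u|_j$. Integrating by parts on each half-line and using~\eqref{zero}, we get
\[ \omega\cdot\partial_\theta\chi=\int_\R\sigma(t)\,\frac{d}{dt}\,v(\theta+tT\omega,I)\,dt=v-\int_\R\rho(t)\,v(\theta+tT\omega,I)\,dt=v. \qedhere \]
\end{proof}

\paraga One Lie transform per step now gives the normal form on $\D_\infty$.

\begin{proposition}\label{prop}
Let $f\in C^k(\D_\infty)$ with $|f|_k\lesssim\varepsilon$, and let $Q\geq Q_\omega$ satisfy $\varepsilon Q\Psi(Q)\leq1$. For $0\leq\kappa\leq k$ there are a $C^\infty$ symplectic diffeomorphism $\Phi_\kappa$ of $\D_\infty$ and functions $g_\kappa,f_\kappa\in C^k(\D_\infty)$, with $g_0=g_1=0$, such that
\begin{equation}\label{nf}
(l_\omega+f)\circ\Phi_\kappa=l_\omega+[f]+g_\kappa+f_\kappa,\qquad\{g_\kappa,l_\omega\}=0,
\end{equation}
and
\[ |\Phi_\kappa-\Id|_{k-\kappa}\lesssim Q^{-1},\qquad|g_\kappa|_{k-\kappa+1}\lesssim\varepsilon Q^{-1},\qquad|f_\kappa|_{k-\kappa}\lesssim\varepsilon Q^{-\kappa}. \]
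\end{proposition}

\begin{proof}
Start with $\Phi_0=\Id$, $g_0=0$ and $f_0=f-[f]$. Suppose that the statement holds for some $\kappa<k$, and put $j=k-\kappa$. Lemma~\ref{hom}, applied to $u=f_\kappa$, provides $\chi$ and $v$ with
\[ |\chi|_j\lesssim\Psi(Q)\,\varepsilon Q^{-\kappa}\leq Q^{-\kappa-1}\leq 1,\qquad |v|_j\lesssim\varepsilon,\qquad|f_\kappa-[f_\kappa]-v|_{j-1}\lesssim\varepsilon Q^{-\kappa-1}. \]
Let $X^t$ be the Hamiltonian flow of $\chi$, to which Lemma~\ref{flow} applies. For $0\leq t\leq1$, set
\[ W_t=[f]+g_\kappa+f_\kappa-(1-t)v, \]
so that $|W_t|_j\lesssim\varepsilon$. Since $\partial_tW_t=v=-\{l_\omega,\chi\}$, we have
\[ \frac{d}{dt}\big((l_\omega+W_t)\circ X^t\big)=\{W_t,\chi\}\circ X^t. \]
Integrating from $0$ to $1$ gives~\eqref{nf} for $\kappa+1$, with
\begin{gather*}
\Phi_{\kappa+1}=\Phi_\kappa\circ X^1,\qquad g_{\kappa+1}=g_\kappa+[f_\kappa],\\
f_{\kappa+1}=(f_\kappa-[f_\kappa]-v)+\int_0^1\{W_t,\chi\}\circ X^t\,dt.
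\end{gather*}
The function $f_{\kappa+1}$ is $C^k$ because all the other terms of~\eqref{nf} are. By Lemma~\ref{flow} and the Leibniz rule,
\begin{align*}
|f_{\kappa+1}|_{j-1}&\lesssim\varepsilon Q^{-\kappa-1}+\varepsilon|\chi|_j\lesssim\varepsilon Q^{-\kappa-1},\\
|\Phi_{\kappa+1}-\Id|_{j-1}&\leq|(\Phi_\kappa-\Id)\circ X^1|_{j-1}+|X^1-\Id|_{j-1}\lesssim Q^{-1}.
\end{align*}
Finally $g_1=[f_0]=0$, and for $\kappa\geq1$ we have $|g_{\kappa+1}|_j\leq|g_\kappa|_j+|f_\kappa|_j\lesssim\varepsilon Q^{-1}$.
\end{proof}

\paraga It remains to localize and to rescale.

\begin{proof}[Proof of Theorem~\ref{thmlin}]
Fix a smooth function $\eta(I)$ that equals $1$ on $B_{3R/4}$ and has support in the interior of $B_R$. Extended by zero, $\eta f$ satisfies $|\eta f|_k\lesssim\varepsilon$ on $\D_\infty$. Take $c_1\geq2Q_\omega$ and $Q=\frac12\Delta^*(\varepsilon^{-1})$. Then $Q\geq Q_\omega$, and $\Delta(Q)\leq\varepsilon^{-1}$ because $\Delta$ is increasing. So Proposition~\ref{prop} applies to $\eta f$, and gives the required estimates since $Q^{-1}=2\lambda$. For $c_1$ large enough we have $|\Phi_\kappa-\Id|_0\leq R/4$, and $\Phi_\kappa$ maps $\D_{R/2}$ into $\D_{3R/4}$. On the latter set $\eta f=f$ and $[\eta f]=[f]$, so the restriction of~\eqref{nf} to $\D_{R/2}$ is the required identity.
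\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmnonlin}]
Let $s(\theta,I)=(\theta,rI)$. On $\D_1$ we have $r^{-1}(H\circ s-h(0))=l_\omega+\tilde f$, where
\[ \tilde f(\theta,I)=r^{-1}\big(h(rI)-h(0)-r\,\omega\cdot I\big)+r^{-1}f(\theta,rI). \]
The first term has $C^k$ norm $\lesssim r$. For the derivatives of order $0$ and $1$ this is Taylor's formula, and a derivative of order $a\geq2$ is bounded by $r^{a-1}\lesssim r$. The second term has $C^k$ norm $\lesssim\varepsilon/r\leq r$. Thus $|\tilde f|_k\leq r/c$ for a suitable constant $c>0$.

Apply Theorem~\ref{thmlin} to $l_\omega+\tilde f$, with $1$ and $r/c$ in place of $R$ and $\varepsilon$. Call the result $\tilde\Phi_\kappa$, $\tilde g_\kappa$, $\tilde f_\kappa$, and put
\[ \Phi_\kappa=s\circ\tilde\Phi_\kappa\circ s^{-1},\qquad g_\kappa=r\,\tilde g_\kappa\circ s^{-1},\qquad f_\kappa=r\,\tilde f_\kappa\circ s^{-1}. \]
The map $\Phi_\kappa$ is symplectic, because $s$ multiplies the symplectic form by a constant. The normal form follows from $h(0)+r\,(l_\omega+[\tilde f])\circ s^{-1}=h+[f]$, and the estimates from $\partial^l(u\circ s^{-1})=r^{-|l_2|}(\partial^lu)\circ s^{-1}$.
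\end{proof}

\appendix

\section{Technical estimates}

The following lemma is standard; a version of it appears in the appendix of \cite{Bou13}.

\begin{lemma}\label{flow}
Let $1\leq j\leq k$ and $\chi\in C^\infty(\D_\infty)$ with $|\chi|_j\lesssim1$. The Hamiltonian flow $X^t$ of $\chi$ is complete and consists of $C^\infty$ symplectic diffeomorphisms. For $0\leq t\leq1$ and every scalar or vector-valued $G$ of class $C^{j-1}$ on $\D_\infty$,
\[ |G\circ X^t|_{j-1}\lesssim|G|_{j-1},\qquad|X^t-\Id|_{j-1}\lesssim|\chi|_j. \]
\end{lemma}

\begin{proof}
The vector field $V=(\partial_I\chi,-\partial_\theta\chi)$ is smooth, with $|V|_{j-1}\leq|\chi|_j$. It is bounded, hence complete. For $1\leq a\leq j-1$, the derivative $Y=D^aX^t$ solves
\[ \dot Y=(DV\circ X^t)\,Y+P_a, \]
with $Y(0)$ equal to the identity if $a=1$ and to zero otherwise. Here $P_1=0$, and $P_a$ is a universal polynomial in the $D^bV\circ X^t$ with $b\leq a$ and the $D^bX^t$ with $1\leq b<a$. By Gronwall's inequality and induction on $a$, all these derivatives are $\lesssim1$ for $0\leq t\leq1$. The chain rule gives the first estimate. The second follows by applying the first to $G=V$ in $X^t-\Id=\int_0^tV\circ X^\tau\,d\tau$.
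\end{proof}

\end{document}
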